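\documentclass[12pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Py}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\conc}{d_{\mathrm{conc}}}
\newcommand{\ep}{\varepsilon}

\title[Metric transformed spaces and separation patterns]{Convergence of metric transformed spaces via separation patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kazukawa determined which sequences of metric transformations preserve weak convergence to a pyramid, and which ones reflect it. We give a short and elementary proof of both theorems. Weak convergence is described by lower bounds on the measures and mutual distances of finitely many subsets, and a metric transformation acts on these bounds by a change of variable. This gives the sufficiency of Kazukawa's conditions. Their necessity is obtained from two-point spaces alone.
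\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sequences of metric measure spaces of growing dimension often have no limit in the measured Gromov--Hausdorff sense. To study them, Gromov \cite[Chapter $3\frac12_+$]{G} equipped the set $\X$ of isomorphism classes of metric measure spaces with the box distance $\square$ and the smaller observable distance $\conc$, and compactified $(\X,\conc)$. The points of the compactification are certain subsets of $\X$ called pyramids, and their convergence is called weak convergence. A space $X$ is represented by the pyramid $\Py X$ of its $1$-Lipschitz measure-preserving images. Shioya's book \cite{S} gives a full account, and Section 2 recalls what we need.

A function $F\colon[0,\infty)\to[0,\infty)$ is \emph{metric preserving} if $F\circ d$ is a metric whenever $d$ is. It need not be monotone. Kazukawa \cite{K} studied how the following operation interacts with weak convergence.

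\begin{dfn}[{\cite[Definition 1.1]{K}}]
The transforms of a metric measure space $X$ and of a pyramid $\Py$ by a continuous metric preserving function $F$ are
\[
F(X):=(X,F\circ d_X,m_X),\qquad
F(\Py):=\overline{\bigcup_{X\in\Py}\Py F(X)}^{\,\square}.
\]
\end{dfn}

Throughout the paper, $F$ and $F_1,F_2,\ldots$ are continuous metric preserving functions. We consider four conditions on them.
\begin{enumerate}
\item[(a)] $F_n(s)\to F(s)$ for every $s\in[0,\infty)$.
\item[(b)] $F_n(s)-\inf_{s'\ge s}F_n(s')\to0$ for every $s\in[0,\infty)$.
\item[(c)] $\limsup_{n\to\infty}\sup F_n\le\sup F$.
\item[(d)] $F$ is strictly increasing.
\end{enumerate}
Our purpose is to give a simpler proof of the two main theorems of \cite{K}.

\begin{thm}[{\cite[Theorem 1.2]{K}}]\label{forward}
If $F$ is nondecreasing, then the following are equivalent.
\begin{enumerate}
\item Whenever metric measure spaces $X_n$ converge weakly to a pyramid $\Py$, the spaces $F_n(X_n)$ converge weakly to $F(\Py)$.
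\item Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} hold.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{K}}]\label{backward}
If $F$ is nondecreasing, then the following are equivalent.
\begin{enumerate}
\item Whenever metric measure spaces $X_n$ and a pyramid $\Py$ are such that $F_n(X_n)$ converges weakly to $F(\Py)$, the spaces $X_n$ converge weakly to $\Py$.
\item Conditions {\rm(a)}, {\rm(b)} and {\rm(d)} hold.
\end{enumerate}
\end{thm}

Kazukawa used Theorem \ref{backward} to find the weak limits of spheres and projective spaces with their Riemannian distances. We also recover the two companion results of \cite{K}. The first has recently been applied to Poincar\'e balls by S.~Yokota \cite{Y}.

\begin{cor}[{\cite[Corollary 1.4]{K}}]\label{pyramids}
Suppose that $F$ and all $F_n$ are nondecreasing, and let arrows denote weak convergence.
\begin{enumerate}
\item[(A)] The implication $\Py_n\to\Py\Rightarrow F_n(\Py_n)\to F(\Py)$ is valid for all pyramids $\Py_n,\Py$ if and only if {\rm(a)} and {\rm(c)} hold.
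\item[(B)] The implication $F_n(\Py_n)\to F(\Py)\Rightarrow\Py_n\to\Py$ is valid for all pyramids $\Py_n,\Py$ if and only if {\rm(a)} and {\rm(d)} hold.
\end{enumerate}
\end{cor}

\begin{thm}[{\cite[Theorem 1.5]{K}}]\label{box}
Equip $\X$ with either $\square$ or $\conc$. In both cases, the implication $F_n(X_n)\to F(X)\Rightarrow X_n\to X$ is valid for all $X_n,X\in\X$ if and only if {\rm(a)}, {\rm(b)} and {\rm(d)} hold.
\end{thm}

\subsection*{Method}
The difficulty in the main theorems is that a space $Y\in\Py F(X)$ cannot simply be transformed back into a member of $\Py X$. Even when $F^{-1}\circ d_Y$ is defined, it may violate the triangle inequality. We therefore replace $Y$ by data that need no triangle inequality. We record the numbers $\kappa_i$ and $r_{ij}$ for which $X$ has subsets $A_1,\ldots,A_N$ with
\[
m_X(A_i)>\kappa_i,\qquad d_X(A_i,A_j)>r_{ij}\quad(i\ne j).
\]
Proposition \ref{criterion}, which does not involve $F$, shows that these \emph{separation patterns} characterize weak convergence. A metric transformation only changes the thresholds $r_{ij}$, one at a time. The implication `(2) $\Rightarrow$ (1)' of each main theorem then becomes a chain of three equivalences. For `(1) $\Rightarrow$ (2)' it is enough to apply (1) to two-point spaces.

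The proof in \cite{K}, the only earlier one known to us, constructs almost $1$-Lipschitz maps separately for the two theorems. It draws on approximation results for spaces, maps and pyramids, and it takes the necessity of (b) from a construction of concentrating sequences in \cite[Claim 5.1]{Kprod}. We need none of these results. Our proof of the main theorems uses only the definitions, textbook measure theory, and the basic facts in Proposition \ref{basic}. Even the compactness of the space of pyramids is not used until Section 5.

Several ingredients come from earlier work. Patterns with all $r_{ij}$ equal correspond to Gromov's separation distance, and the `only if' part of Proposition \ref{criterion} is a matrix version of the limit formula of Ozawa and Shioya \cite[Theorem 1.1]{OS}. Its proof uses the truncated distance functions of \cite[Proposition 4.9]{K}, an argument credited there to ideas of R.~Ozawa and T.~Yokota. The map in Lemma \ref{reconstruct} is McShane's extension formula \cite{M} applied to distance coordinates; compare \cite[Lemma 5.4]{S} and \cite[Lemma 4.6]{K}. Two-point spaces already serve as test spaces in \cite{K}, and our Section 3 reworks the one-variable analysis of \cite[Section 3.2]{K}. What we add is the characterization of weak convergence by patterns, its use for both theorems at once, and the observation that two-point spaces force all the conditions in both theorems, including (b).

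\section{Preliminaries}

This section fixes the terminology, which follows \cite{S}, and describes the two-point spaces. The interval $[0,\infty]$ always carries its usual compact topology.

\subsection{Metric measure spaces and box distance}
A \emph{metric measure space}, or \emph{mm-space}, is a complete separable metric space $(X,d_X)$ with a Borel probability measure $m_X$. We always replace $X$ by the support of $m_X$, and $\X$ is the set of mm-spaces up to measure-preserving isometry. If there is a $1$-Lipschitz map $f\colon X\to Y$ with $f_*m_X=m_Y$, we write $Y\prec X$. For nonempty $A,B\subset X$ we put $d_X(A,B):=\inf\{d_X(x,y)\mid x\in A,\ y\in B\}$.

\begin{dfn}[Box distance]\label{boxdef}
A \emph{parameter} of $X$, or of $m_X$, is a Borel map from $I:=[0,1)$ to $X$ that pushes the Lebesgue measure forward to $m_X$. The number $\square(X,Y)$ is the infimum of those $\ep\ge0$ for which one can find parameters $\varphi$ of $X$ and $\psi$ of $Y$ and a Borel set $I_0\subset I$ of measure at least $1-\ep$ with
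\[
|d_X(\varphi(a),\varphi(b))-d_Y(\psi(a),\psi(b))|\le\ep\qquad(a,b\in I_0).
\]
\end{dfn}

\begin{prop}[{\cite[Lemma 4.2, Theorem 4.10, Proposition 4.12]{S}}]\label{basic}
Every mm-space has a parameter, and $\square$ is a metric on $\X$. If Borel probability measures $\nu_n$ on a complete separable metric space $K$ converge weakly to $\nu$, then $\square((K,\nu_n),(K,\nu))\to0$.
\end{prop}

\subsection{Pyramids}
A \emph{pyramid} is a nonempty $\square$-closed subset of $\X$ that is downward closed and upward directed for $\prec$. The basic example is $\Py X:=\{Y\in\X\mid Y\prec X\}$. For a nonempty family $\A\subset\X$ we write
\[
\langle\A\rangle:=\overline{\bigcup_{X\in\A}\Py X}^{\,\square}.
\]
Thus $\Py=\langle\Py\rangle$ and $F(\Py)=\langle\{F(X)\mid X\in\Py\}\rangle$ for every pyramid $\Py$.

\begin{dfn}[Weak convergence]\label{weakdef}
Nonempty sets $\Py_n\subset\X$ \emph{converge weakly} to $\Py\subset\X$ if, for every $Y\in\X$,
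\begin{enumerate}
\item $Y\in\Py$ implies $\square(Y,\Py_n)\to0$, and
\item $\liminf_{n\to\infty}\square(Y,\Py_n)=0$ implies $Y\in\Py$.
\end{enumerate}
Weak convergence of mm-spaces $X_n$ means that of the sets $\Py X_n$.
\end{dfn}

A weak limit is clearly unique, and it is also the weak limit of every subsequence. We do not need to know in advance that $F(\Py)$ is a pyramid for nondecreasing $F$. This will come out as a consequence in Section 5.

\subsection{Two-point spaces}
For $t\in[0,\infty)$ and $s\in[0,\infty]$, put
\[
T_t:=\bigl(\{0,t\},|\cdot|,\tfrac12\delta_0+\tfrac12\delta_t\bigr),\qquad
\T_s:=\{T_t\mid t\in[0,\infty),\ t\le s\}.
\]
Then $\Py T_s=\T_s$ for finite $s$. We also have
\begin{equation}\label{twobox}
\square(T_s,T_t)=\min\{s-t,1/2\}\qquad(0\le t<s<\infty).
\end{equation}
Indeed, the obvious parameters with $I_0=I$ or $I_0=[0,1/2)$ give `$\le$'. The inequality `$\ge$' holds because a set of measure greater than $1/2$ meets both fibers of any parameter of $T_s$.

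\begin{lem}\label{two}
Each $\T_s$ is a pyramid, and $\T_{s_n}$ converges weakly to $\T_s$ if and only if $s_n\to s$ in $[0,\infty]$.
\end{lem}

\begin{proof}
By \eqref{twobox}, a sequence $T_{t_n}$ is $\square$-convergent exactly when $t_n$ has a finite limit $t$, and its limit is then $T_t$. Hence the downward closed chain $\T_s$ is $\square$-closed, and $s_n\to s$ implies both conditions of Definition \ref{weakdef}. Conversely, if $\T_{s_n}$ converges weakly to $\T_s$, then every limit point $s'$ of $\{s_n\}$ satisfies $\T_{s'}=\T_s$, so that $s'=s$.
\end{proof}

\section{Metric preserving functions}

In this section we express conditions (a)--(c) through the graphs of the functions $F_n$. The following properties are standard (see \cite{C}). A metric preserving function $F$ vanishes exactly at $0$ and satisfies
\begin{equation}\label{modulus}
|F(s)-F(t)|\le F(|s-t|)\le2F(\delta)\qquad\text{if }|s-t|\le\delta.
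\end{equation}
These are the triangle inequalities for the transforms of $\{0,s,t\}\subset\R$ and of a triangle with sides $|s-t|,\delta,\delta$. Taking $t=0$ shows that $F\ge F(s)/2$ on $[s,\infty)$. Since $F$ is continuous, the metrics $d_X$ and $F\circ d_X$ are therefore uniformly equivalent. In particular, $F(X)$ is an mm-space with the same Borel sets as $X$.

When $F$ is nondecreasing, we extend it continuously to $[0,\infty]$ by $F(\infty):=\sup F$.

\begin{dfn}[Limit graph]
Let $\Gamma\subset[0,\infty]^2$ be the set of all points of the form
\begin{equation}\label{graph}
(s,t)=\lim_{k\to\infty}(s_k,F_{n_k}(s_k)),\qquad n_1<n_2<\cdots,\quad s_k\in[0,\infty).
\end{equation}
\end{dfn}

\begin{lem}\label{graphlem}
Let $F$ be nondecreasing.
\begin{enumerate}
\item Conditions {\rm(a)} and {\rm(b)} hold if and only if every $(s,t)\in\Gamma$ satisfies
\begin{equation}\label{ab}
t=F(s)\ \text{ if }s<\infty,\qquad t\ge F(\infty)\ \text{ if }s=\infty.
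\end{equation}
\item Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} hold if and only if $t=F(s)$ for every $(s,t)\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a) and (b), and let $(s,t)$ be as in \eqref{graph}. If $s<\infty$, then applying \eqref{modulus} to $F_{n_k}$ at the points $s_k$ and $s$ gives $|t-F(s)|\le2F(\delta)$ for every $\delta>0$. Hence $t=F(s)$. If $s=\infty$, then
\[
t\ge\lim_{n\to\infty}\inf_{u'\ge u}F_n(u')=F(u)
\]
for every finite $u$, so $t\ge F(\infty)$.

Conversely, assume \eqref{ab} and fix $u\in[0,\infty)$. Every limit point of $\{F_n(u)\}$ in $[0,\infty]$ equals $F(u)$, which is (a). If $u_n\ge u$, then every limit point $(s,t)$ of $\{(u_n,F_n(u_n))\}$ has $t\ge F(s)\ge F(u)$. Thus $\liminf_n\inf_{u'\ge u}F_n(u')\ge F(u)$, and (b) follows.

Finally, $\limsup_n\sup F_n$ is the largest second coordinate of a point of $\Gamma$. So (c) says that $t\le F(\infty)$ on $\Gamma$, and (2) follows from (1).
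\end{proof}

In the next lemma, $F$ is not assumed to be monotone.

\begin{lem}\label{reflect}
Suppose that, for all $u_n,u\in[0,\infty)$, the convergence $F_n(u_n)\to F(u)$ implies $u_n\to u$. Then {\rm(a)}, {\rm(b)} and {\rm(d)} hold.
\end{lem}

\begin{proof}
Put $M:=\liminf_n\sup F_n$, and let $u\in[0,\infty)$ satisfy $F(u)\le M$. The range of each $F_n$ is an interval containing $0$, so there are $u_n$ with $F_n(u_n)\to F(u)$. We claim that
\begin{equation}\label{unique}
(s,F(u))\in\Gamma\quad\Longrightarrow\quad s=u.
\end{equation}
Indeed, write $(s,F(u))$ as in \eqref{graph} and replace each $u_{n_k}$ by $s_k$. We still have $F_n(u_n)\to F(u)$, so $s_k\to u$.

The sequence $\{(n,F_n(n))\}$ has a limit point $(\infty,t_0)$ with $t_0\le M$. By \eqref{unique}, $t_0$ is not a value of $F$ on $[0,\infty)$, and hence $\sup F\le t_0\le M$. The first paragraph therefore applies to every finite $u$. If $F(u)=F(v)$, then the sequence $\{u_n\}$ found there converges to both $u$ and $v$. Thus $F$ is injective. As $F$ is continuous and $F\ge0=F(0)$, we obtain (d).

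It remains to check \eqref{ab} for a point $(s,t)$ as in \eqref{graph}. If $t<F(\infty)$, then $t=F(u)$ for a finite $u$, and $s=u$ by \eqref{unique}. Suppose that $t\ge F(\infty)$, and take any finite $u$. Since $F(u)<t$, for large $k$ there is $s_k'\in[0,s_k]$ with $F_{n_k}(s_k')=F(u)$. By \eqref{unique} we have $s_k'\to u$, so $u\le s$. Hence $s=\infty$. Lemma \ref{graphlem} now gives (a) and (b).
\end{proof}

\section{Weak convergence of metric transformed spaces}

We first characterize weak convergence by separation patterns, and then deduce Theorems \ref{forward} and \ref{backward}.

\subsection{Separation patterns}

\begin{dfn}[Pattern]
A \emph{pattern} $p=(\kappa_i,r_{ij})$ consists of an integer $N\ge1$, numbers $\kappa_1,\ldots,\kappa_N\ge0$, and numbers $r_{ij}=r_{ji}\in[0,\infty]$ for $i\ne j$. An mm-space $X$ \emph{realizes} $p$ if it has Borel subsets $A_1,\ldots,A_N$ with
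\[
m_X(A_i)>\kappa_i,\qquad d_X(A_i,A_j)>r_{ij}\quad(i\ne j).
\]
Let $S(X)$ be the set of patterns realized by $X$, and put $S(\A):=\bigcup_{X\in\A}S(X)$ for $\A\subset\X$. For a sequence of mm-spaces, let $S_\infty(\{X_n\})$ be the set of patterns for which there are nonempty Borel sets $A_{n,i}\subset X_n$ with
\[
\liminf_{n\to\infty}m_{X_n}(A_{n,i})>\kappa_i,\qquad
\liminf_{n\to\infty}d_{X_n}(A_{n,i},A_{n,j})>r_{ij}\quad(i\ne j).
\]
\end{dfn}

The value $r_{ij}=\infty$ is allowed only for convenience: such a pattern belongs to none of these sets. Write $p+\ep:=(\kappa_i+\ep,r_{ij}+\ep)$. Since the inequalities are strict, $p\in S(X)$ implies $p+\ep\in S(X)$ for small $\ep>0$. Likewise, $p\in S_\infty(\{X_n\})$ if and only if there is $\ep>0$ such that $p+\ep\in S(X_n)$ for all large $n$.

The next two lemmas compare the realization of patterns with the distance $\square(Y,\Py X)$.

\begin{lem}\label{stable}
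If $p+\ep\in S(Y)$ and $\square(Y,\Py X)<\ep$, then $p\in S(X)$. Consequently,
\begin{enumerate}
\item $S(\langle\A\rangle)=S(\A)$ for every nonempty $\A\subset\X$;
\item $\square(Y,\Py X_n)\to0$ implies $S(Y)\subset S_\infty(\{X_n\})$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $Z\prec X$ with $\square(Y,Z)<\ep$, and take parameters $\varphi$ of $Y$ and $\psi$ of $Z$ and a set $I_0$ as in Definition \ref{boxdef}. Let the sets $B_i\subset Y$ realize $p+\ep$, and let $C_i$ be the closure of $\psi(I_0\cap\varphi^{-1}(B_i))$. Then
\[
m_Z(C_i)\ge m_Y(B_i)-\ep>\kappa_i,\qquad d_Z(C_i,C_j)\ge d_Y(B_i,B_j)-\ep>r_{ij}.
\]
The preimages of the $C_i$ under a $1$-Lipschitz measure-preserving map $X\to Z$ realize $p$. Statements (1) and (2) follow because every $p\in S(Y)$ satisfies $p+2\ep\in S(Y)$ for some $\ep>0$.
\end{proof}

\begin{lem}\label{reconstruct}
For every mm-space $Y$ and every $\ep\in(0,1)$, there is $p\in S(Y)$ such that $\square(Y,\Py X)\le4\ep$ for every mm-space $X$ realizing $p$.
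\end{lem}

\begin{proof}
By separability and inner regularity, $Y$ has disjoint compact subsets $B_1,\ldots,B_N$ of positive measure and of diameter less than $\ep$, whose total measure exceeds $1-\ep$. Pick $y_i\in B_i$ and put $d_{ij}:=d_Y(y_i,y_j)$. Choose $p$ so that
\[
0<\kappa_i<m_Y(B_i),\qquad\sum_{i=1}^N\kappa_i>1-\ep,\qquad r_{ij}=\max\{d_{ij}-2\ep,0\}.
\]
The sets $B_i$ realize $p$.

Suppose that $A_1,\ldots,A_N\subset X$ also realize $p$. Define a $1$-Lipschitz map $\Phi$ from $X$ to $(\R^N,\|\cdot\|_\infty)$ by its coordinates
\[
\Phi_k(x):=\min_{1\le j\le N}\bigl(d_{kj}+d_X(x,A_j)\bigr).
\]
For $x\in A_i$, the term with $j=i$ equals $d_{ki}$, and every other term is at least $d_{kj}+d_{ij}-2\ep\ge d_{ki}-2\ep$. Thus $d_{ki}-2\ep\le\Phi_k\le d_{ki}$ on $A_i$. Since $\max_k|d_{ki}-d_{kj}|=d_{ij}$, we get, for all $i$ and $j$,
\begin{equation}\label{distortion}
\bigl|\,\|\Phi(x)-\Phi(x')\|_\infty-d_{ij}\bigr|\le2\ep\qquad(x\in A_i,\ x'\in A_j).
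\end{equation}

The $A_i$ are disjoint and $m_X(A_i)>\kappa_i$. We can therefore write
\[
m_X=\sum_{i=1}^N\kappa_i\mu_i+\Bigl(1-\sum_{i=1}^N\kappa_i\Bigr)\mu_0,
\]
where $\mu_i$ is the normalized restriction of $m_X$ to $A_i$ for $i\ge1$, and $\mu_0$ is a probability measure. Let $J_1,\ldots,J_N\subset I$ be consecutive intervals of lengths $\kappa_1,\ldots,\kappa_N$ starting from $0$. Concatenating rescaled parameters of $\mu_1,\ldots,\mu_N,\mu_0$ and modifying on a null set, we obtain a parameter $\varphi$ of $X$ with $\varphi(J_i)\subset A_i$. In the same way, $Y$ has a parameter $\psi$ with $\psi(J_i)\subset B_i$.

Now $\Phi\circ\varphi$ is a parameter of $Z:=(\R^N,\|\cdot\|_\infty,\Phi_*m_X)\in\Py X$. The distance from a point of $B_i$ to a point of $B_j$ is within $2\ep$ of $d_{ij}$. Hence \eqref{distortion} gives $\square(Y,Z)\le4\ep$, with $I_0=\bigcup_iJ_i$.
\end{proof}

\begin{prop}\label{criterion}
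Let $\Py=\langle\A\rangle$ for a nonempty family $\A\subset\X$. A sequence of mm-spaces $X_n$ converges weakly to $\Py$ if and only if $S_\infty(\{X_{n_k}\})=S(\Py)$ for every subsequence $\{X_{n_k}\}$.
\end{prop}

\begin{proof}
Suppose that $X_n$ converges weakly to $\Py$. So does every subsequence, and it suffices to treat the whole sequence. Lemma \ref{stable} (2) gives $S(\Py)\subset S_\infty(\{X_n\})$.

For the other inclusion, let $p\in S_\infty(\{X_n\})$. Take $\ep>0$ and sets $A_{n,i}\subset X_n$ that realize $p+\ep$ for all large $n$. Fix a finite $R>0$ with $R\ge r_{ij}+\ep$ for all $i\ne j$, and give the cube $K:=[0,R]^N$ the maximum metric. The map
\[
\Psi_n\colon X_n\to K,\qquad\Psi_n(x):=\bigl(\min\{d_{X_n}(x,A_{n,i}),R\}\bigr)_{i=1}^N,
\]
is $1$-Lipschitz and sends $A_{n,i}$ into the closed set
\[
C_i:=\{z\in K\mid z_i=0\text{ and }z_j\ge r_{ij}+\ep\text{ for all }j\ne i\}.
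\]
As $K$ is compact, a subsequence of $\{(\Psi_n)_*m_{X_n}\}$ converges weakly to a probability measure $\nu$. The space $Z:=(K,\nu)$ satisfies $\liminf_n\square(Z,\Py X_n)=0$ by Proposition \ref{basic}, so $Z\in\Py$. The portmanteau theorem gives $\nu(C_i)\ge\kappa_i+\ep$, and the $j$-th coordinate shows that $C_i$ and $C_j$ are at distance at least $r_{ij}+\ep$. Hence $p\in S(Z)\subset S(\Py)$.

Conversely, suppose that the equality holds for all subsequences. Given $Y\in\X$ and $\ep\in(0,1)$, take $p\in S(Y)$ from Lemma \ref{reconstruct}. If $Y\in\Py$, then $p\in S_\infty(\{X_n\})$, so $\square(Y,\Py X_n)\le4\ep$ for all large $n$. If $\square(Y,\Py X_{n_k})\to0$ along a subsequence, then Lemma \ref{stable} gives
\[
p\in S_\infty(\{X_{n_k}\})=S(\Py)=S(\A).
\]
Some $X\in\A$ thus realizes $p$, and $\square(Y,\Py)\le\square(Y,\Py X)\le4\ep$. Since $\ep$ is arbitrary and $\Py$ is closed, both conditions of Definition \ref{weakdef} hold.
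\end{proof}

\subsection{Transformation of patterns}
In the rest of this section, $F$ is nondecreasing. For $r\in[0,\infty]$, let $F^*(r)$ be the largest $s\in[0,\infty]$ with $F(s)\le r$. It exists by continuity, and
\begin{equation}\label{adjoint}
F(s)>r\iff s>F^*(r)\qquad(s,r\in[0,\infty]).
\end{equation}
For a pattern $p=(\kappa_i,r_{ij})$, put $F^*p:=(\kappa_i,F^*(r_{ij}))$.

\begin{lem}\label{transfer}
Let $p=(\kappa_i,r_{ij})$ be a pattern.
\begin{enumerate}
\item For every pyramid $\Py$, we have $p\in S(F(\Py))$ if and only if $F^*p\in S(\Py)$.
\item Assume {\rm(a)} and {\rm(b)}. Assume also that {\rm(c)} holds or that all $r_{ij}$ are less than $F(\infty)$. Then, for every sequence of mm-spaces $X_n$,
\[
p\in S_\infty(\{F_n(X_n)\})\iff F^*p\in S_\infty(\{X_n\}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The distance in $F(X)$ between nonempty sets $A$ and $B$ is $F(d_X(A,B))$. By \eqref{adjoint}, $p\in S(F(X))$ is therefore equivalent to $F^*p\in S(X)$. Together with Lemma \ref{stable} (1), this proves (1).

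For (2), take any nonempty Borel sets $A_{n,i}\subset X_n$. Their measures are the same in $X_n$ and in $F_n(X_n)$. Fix $i\ne j$, and put $r:=r_{ij}$ and $D_n:=\{d_{X_n}(x,y)\mid x\in A_{n,i},\ y\in A_{n,j}\}$. It suffices to show that
\begin{equation}\label{threshold}
\liminf_{n\to\infty}\inf F_n(D_n)>r\iff\liminf_{n\to\infty}\inf D_n>F^*(r).
\end{equation}
Let $\Gamma'\subset\Gamma$ be the set of limits \eqref{graph} with $s_k\in D_{n_k}$. By the compactness of $[0,\infty]^2$, the two lower limits in \eqref{threshold} are, respectively, the minimum of $t$ and the minimum of $s$ over $(s,t)\in\Gamma'$. By Lemma \ref{graphlem}, every such point has $t=F(s)$, except possibly when $s=\infty$ and (c) fails, in which case $t\ge F(s)=F(\infty)>r$. In all cases,
\[
t>r\iff F(s)>r\iff s>F^*(r),
\]
and \eqref{threshold} follows.
\end{proof}

We also record how two-point spaces are transformed. The definitions and \eqref{twobox} give
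\begin{equation}\label{twotransform}
F_n(T_u)=T_{F_n(u)}\quad(0\le u<\infty),\qquad F(\T_s)=\T_{F(s)}\quad(0\le s\le\infty).
\end{equation}

\subsection{Proof of Theorem \ref{forward}}

\begin{proof}[Proof of `$(1)\Rightarrow(2)$']
Let $(s,t)\in\Gamma$ be as in \eqref{graph}, and choose finite numbers $u_n\to s$ with $u_{n_k}=s_k$. By Lemma \ref{two}, $T_{u_n}$ converges weakly to $\T_s$. By (1) and \eqref{twotransform}, $T_{F_n(u_n)}$ converges weakly to $\T_{F(s)}$, that is, $F_n(u_n)\to F(s)$. Hence $t=F(s)$, and Lemma \ref{graphlem} (2) gives (a), (b) and (c).
\end{proof}

\begin{proof}[Proof of `$(2)\Rightarrow(1)$']
Let $X_n$ converge weakly to $\Py$. For every pattern $p$,
\begin{align*}
p\in S_\infty(\{F_n(X_n)\})&\iff F^*p\in S_\infty(\{X_n\})&&\text{by Lemma \ref{transfer} (2)}\\
&\iff F^*p\in S(\Py)&&\text{by Proposition \ref{criterion}}\\
&\iff p\in S(F(\Py))&&\text{by Lemma \ref{transfer} (1).}
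\end{align*}
All the hypotheses pass to subsequences, so the same holds along every subsequence. By Proposition \ref{criterion}, $F_n(X_n)$ converges weakly to $F(\Py)$.
\end{proof}

\subsection{Proof of Theorem \ref{backward}}

\begin{proof}[Proof of `$(1)\Rightarrow(2)$']
Let $u_n,u\in[0,\infty)$ satisfy $F_n(u_n)\to F(u)$. By \eqref{twotransform} and Lemma \ref{two}, $F_n(T_{u_n})$ converges weakly to $F(\T_u)$. By (1), $T_{u_n}$ converges weakly to $\T_u$, that is, $u_n\to u$. Lemma \ref{reflect} gives (a), (b) and (d).
\end{proof}

\begin{proof}[Proof of `$(2)\Rightarrow(1)$']
Let $F_n(X_n)$ converge weakly to $F(\Py)$. Given a pattern $p=(\kappa_i,r_{ij})$ with finite entries, put $q:=(\kappa_i,F(r_{ij}))$. By (d), we have $F(r_{ij})<F(\infty)$ and $F^*q=p$. Hence
\begin{align*}
p\in S_\infty(\{X_n\})&\iff q\in S_\infty(\{F_n(X_n)\})&&\text{by Lemma \ref{transfer} (2)}\\
&\iff q\in S(F(\Py))&&\text{by Proposition \ref{criterion}}\\
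&\iff p\in S(\Py)&&\text{by Lemma \ref{transfer} (1).}
\end{align*}
This again holds along every subsequence. By Proposition \ref{criterion}, $X_n$ converges weakly to $\Py$.
\end{proof}

\section{Sequences of pyramids, box convergence and concentration}

The main theorems are now proved. To derive the two companion results, we use the following standard facts. They include all that we need to know about $\conc$.

\begin{thm}[{\cite[Proposition 5.5, Theorems 6.22, 6.23 and 6.25, Lemma 7.14]{S}}]\label{compact}
We have $\conc\le\square$. The set $\Pi$ of pyramids has a metric $\rho$ that induces weak convergence and makes $\Pi$ compact. The map $X\mapsto\Py X$ is a topological embedding of $(\X,\conc)$ into $(\Pi,\rho)$ with dense image.
\end{thm}

A nondecreasing $F$ preserves the relation $\prec$, so $F(\Py X)=\Py F(X)$. Moreover, any pyramid $\Py$ is the weak limit of some mm-spaces $Y_k$, and Theorem \ref{forward} for the constant sequence $F,F,\ldots$ shows that $F(Y_k)$ converges weakly to $F(\Py)$. Since $\Pi$ is compact and weak limits are unique, $F(\Py)$ is a pyramid.

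\begin{proof}[Proof of Corollary \ref{pyramids}]
Given pyramids $\Py_n$, apply the preceding paragraph to $F_n$ and $\Py_n$ for each fixed $n$. We obtain mm-spaces $X_n$ with
\[
\rho(\Py X_n,\Py_n)<1/n,\qquad\rho(\Py F_n(X_n),F_n(\Py_n))<1/n.
\]
The implications in (A) and (B) are therefore equivalent to their special cases $\Py_n=\Py X_n$, which are the statements (1) of Theorems \ref{forward} and \ref{backward}. Condition (b) is automatic for nondecreasing $F_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
By \eqref{twobox}, Lemma \ref{two} and Theorem \ref{compact}, the convergence $T_{u_n}\to T_u$ in either metric is equivalent to $u_n\to u$. So Lemma \ref{reflect} shows that (a), (b) and (d) are necessary.

Now assume these conditions. The implication for $\conc$ is Theorem \ref{backward} with $\Py=\Py X$. Suppose that $\square(F_n(X_n),F(X))\to0$. There are $\ep_n\to0$, parameters $\varphi_n$ of $X_n$ and $\psi_n$ of $X$, and Borel sets $I_n\subset I$ of measure at least $1-\ep_n$ such that
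\[
\bigl|F_n(d_{X_n}(\varphi_n(a),\varphi_n(b)))-F(d_X(\psi_n(a),\psi_n(b)))\bigr|\le\ep_n\qquad(a,b\in I_n).
\]
Assume for contradiction that $\square(X_n,X)>\ep>0$ for infinitely many $n$. Choose a ball $B\subset X$ with $m_X(B)>1-\ep$. For large such $n$, the set $I_n\cap\psi_n^{-1}(B)$ has measure at least $1-\ep$, so it contains points $a_n,b_n$ for which
\[
s_n:=d_{X_n}(\varphi_n(a_n),\varphi_n(b_n))\quad\text{and}\quad u_n:=d_X(\psi_n(a_n),\psi_n(b_n))
\]
differ by more than $\ep$. Along a subsequence, $u_n\to u<\infty$ and $s_n\to s\in[0,\infty]$ with $s\ne u$. Then $(s,F(u))\in\Gamma$. Since $F(u)<F(\infty)$, \eqref{ab} gives $s<\infty$ and $F(s)=F(u)$, contrary to (d).
\end{proof}

\end{document}
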